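\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Schubert Polynomials, Root Ice and Tokuyama's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\footnotesize\textbf{Abstract}.
Bump, McNamara and Nakasuji proved a Tokuyama formula for factorial Schur
functions, which are the double Schubert polynomials of Grassmannian
permutations. We extend it to all permutations. For this we introduce a vertex
model whose edges are labeled by zero and the positive roots of
$\mathfrak{gl}_m$, with two parameters on each row and two on each column. For
$m=2$ it is the four-parameter free-fermionic six-vertex model. For every $m$
and every top boundary, its partition function is a deformed Weyl denominator
times a polynomial free of the deformation parameters. We evaluate this
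polynomial for a family of boundaries that includes all double Schubert
polynomials and the free-fermionic alternants of Motegi and of Aggarwal,
Borodin, Petrov and Wheeler. We also give a Tokuyama formula for all double
Grothendieck polynomials. The proofs use the Yang-Baxter equation.}

\section{Introduction}

Tokuyama's formula~\cite{Tok} writes a Schur polynomial, multiplied by a
deformed Weyl denominator, as a sum over strict Gelfand-Tsetlin patterns in
which each term is a product of simple factors. The patterns are the states of
a six-vertex model, and Brubaker, Bump and Friedberg~\cite{BBF} derived the
formula from the Yang-Baxter equation. Bump, McNamara and
Nakasuji~\cite[Theorem~1]{BMN} gave each column a parameter $\alpha_j$ and proved
that the partition function is then
\begin{equation}\label{bmn}
\prod_{i<j}(z_i+tz_j)\;s_\lambda(z|\alpha),
\end{equation}
where $s_\lambda(z|\alpha)$ is the factorial Schur function.

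Later work added parameters. Hamel and King~\cite{HK} replaced $t$ by a second
sequence of row variables. Motegi~\cite{Mot}, Aggarwal, Borodin, Petrov and
Wheeler~\cite{ABPW} and Naprienko~\cite{Nap} allowed two parameters on every row
and two on every column. This is the most general form of (\ref{bmn}) for the
six-vertex model with these boundary conditions that we know. In all of these
results the deformed denominator multiplies a symmetric function, given by a
ratio of determinants.

Factorial Schur functions are the double Schubert polynomials
$\mathfrak S_w$ of Lascoux and Sch\"utzenberger~\cite{LS} for which $w$ is
Grassmannian. For general $w$ there is the pipe dream formula of Fomin and
Kirillov~\cite{FK}, and there are the colored lattice models of
\cite{BFHTW,BS}. Pipe dreams extend the case $t=0$ of (\ref{bmn}). We have not
found in the literature an extension of (\ref{bmn}) itself to general $w$.

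Our main result (Theorems~\ref{main} and~\ref{eval}) is a Tokuyama formula that
contains both the four-parameter formula and such an extension. It concerns a
vertex model, which we call \emph{root ice}, whose edges carry positive roots
or zero. As in Tokuyama's formula, a state is determined by its vertical edges
and its weight is a product of linear forms. Theorem~\ref{main} says that the
partition function is $\prod_{i<j}(x_j+y_i)$ times a polynomial that does not
involve the $y_i$. Theorem~\ref{eval} evaluates this polynomial for boundaries
depending on an integer $0\leqslant k\leqslant n$, where $n$ is the number of
rows. For $k=n$ we recover the four-parameter formula, and hence (\ref{bmn}).
For $k=0$ we obtain (Theorem~\ref{schub}) a five-line table of weights with
partition function
\[
\prod_{i<j}(x_j+y_i)\;\mathfrak S_w(x|\alpha)
\]
for an \emph{arbitrary} permutation $w$.

Specializing the $y_i$ in the last formula gives pipe dreams, an analog of the
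alternant formula, and a generalization of the $2$-enumeration of alternating
sign matrices. In Section~\ref{ksec} we prove a version for all double
Grothendieck polynomials. That version has one parameter on each column, and we
have not obtained one with two.

The method has several antecedents. Each of our rows is made of a line running
right and a line running left. They play the roles of the branching rule and
the Pieri rule in Tokuyama's proof. Rows of both directions occur in the hybrid
pipe dreams of Knutson and Udell~\cite{KU} and of Knutson and
Zinn-Justin~\cite{KZJ}, and the latter paper also treats pipe dreams as a
singular limit of a rational solution of the Yang-Baxter equation. Colored
models in which the Yang-Baxter equation produces Demazure-type recursions are
studied in \cite{BBBG,ABW}. The new step here is to double the columns as well
as the rows. The resulting square of four crossings has a finite limit, although
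its lower half does not, and this limit preserves a space with a basis indexed
by the positive roots and zero.

\section{The Yang-Baxter equation}\label{ybesec}

Fix a totally ordered set $C$ of $m\geqslant2$ \emph{colors}, and call the
largest one $\infty$. Let $V$ be the vector space with basis $C$ over the field
of rational functions in all our parameters, among them an auxiliary variable
$h$. We write $(a,c)$ for $a\otimes c$. Operators act on the right, and a
subscript $i$ indicates action on the tensor factors $i$ and $i+1$. Define
\[
\chi(a,c)=\begin{cases}1&a<c,\\ h&a=c,\\ h^2&a>c,\end{cases}
\qquad (a,c)X=\chi(a,c)\,(c,a),\qquad R(\xi)=1+\xi X .
\]
Then $X^2=h^2$. Also $X_1X_2X_1=X_2X_1X_2$, since each side reverses $(a,b,c)$
and multiplies it by $\chi(a,b)\chi(a,c)\chi(b,c)$. Expanding the products gives
$R(\xi)R(-\xi)=1-h^2\xi^2$ and
\begin{equation}\label{ybe}
R_1(\xi)R_2(\xi+\eta)R_1(\eta)=R_2(\eta)R_1(\xi+\eta)R_2(\xi).
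\end{equation}
This is a twist of Yang's solution~\cite{Yang}. At $h=0$ it becomes the
nilCoxeter solution of \cite{FK}.

We picture $R(s-t)$ as the intersection of two oriented lines with parameters
$s$ and $t$, where the direction of the second line is obtained from that of the
first by a clockwise turn. Let colors $a$ and $c$ arrive on the first and second
lines. They may \emph{bump}, each leaving along the other line, with weight $1$.
Or they may \emph{cross}, each staying on its own line, with weight
$(s-t)\chi(a,c)$.

A \emph{column} consists of an upward line with parameter $\beta$ and, to its
right, a downward line with parameter $-\alpha$. Its state space is
$U=V\otimes V$, with the color of the upward line written first. A rightward
line with parameter $s$ passing through the column defines an operator
$L(s):V\otimes U\to U\otimes V$, from the left and top edges to the bottom and
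right edges. Explicitly $L(s)=H_1(s)R_2(s+\alpha)$, where
\[
(a,f)H(s)=\delta_{af}\sum_e(e,e)+(\beta-s)\chi(f,a)\,(f,a).
\]
For a leftward line with parameter $-y$, put $q=\beta+y$ and define
\begin{equation}\label{kdef}
(g,b)K=\chi(b,g)\,(b,g)-\delta_{gb}\,\frac{h}{m+qh}\sum_e(e,e),
\qquad M(y)=h^{-2}R_2(y-\alpha)K_1 .
\end{equation}
The operator $M(y):U\otimes V\to V\otimes U$ goes from the top and right edges
to the left and bottom edges. The first term of $K$ is a cross and the second is
a bump.

\begin{proposition}\label{rll}
On $V\otimes V\otimes U$ and $V\otimes U\otimes V$ respectively,
\begin{align}
R_1(s-t)L_2(s)L_1(t)&=L_2(t)L_1(s)R_2(s-t),\label{rll1}\\
L_1(x)R_2(x+y)M_1(y)&=M_2(y)R_1(x+y)L_2(x).\label{rll2}
\end{align}
\end{proposition}

\begin{proof}
For (\ref{rll1}), move the intersection of the two rightward lines across the
upward line by (\ref{ybe}) with $(\xi,\eta)=(\beta-s,s-t)$, and across the
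downward line by (\ref{ybe}) with $(\xi,\eta)=(s-t,t+\alpha)$.

Next we show that $H(-y)K=qh^2$. On $(a,f)$ with $a\ne f$ this holds because
$\chi(f,a)\chi(a,f)=h^2$. On the span of the $(a,a)$, let $J$ be the
$m\times m$ matrix of ones. Since $J^2=mJ$, the product there is
\[
(J+qh)\Bigl(h-\frac{hJ}{m+qh}\Bigr)=qh^2 .
\]
Hence $L(-y)M(y)$ is the nonzero scalar $q\,(1-h^2(y-\alpha)^2)$. Now put $s=x$
and $t=-y$ in (\ref{rll1}), and multiply by $M_2(y)$ on the left and $M_1(y)$ on
the right.
\end{proof}

Take $N$ columns, numbered $1,\dots,N$ from right to left, with parameters
$\alpha_j,\beta_j$. Applying Proposition~\ref{rll} one column at a time shows
that it holds for whole rows. Let $T_{a,c}(x)$ be the operator on
$U^{\otimes N}$, from top to bottom, given by a row of $L(x)$'s with color $a$ at
its left end and $c$ at its right end. Let $D_b(y)$ be given by a row of
$M(y)$'s with $b$ at its left end and $\infty$ at its right end. Put
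$B_c=T_{\infty,c}$ and $D=D_\infty$. If $g=(g_1,\dots,g_N)$ is a sequence of
colors other than $\infty$, let $|g\rangle$ be the linear form that extracts the
coefficient of the basis vector having $(g_j,\infty)$ in column $j$. As usual,
$\partial_if=(f-s_if)/(x_i-x_{i+1})$, where $s_i$ exchanges $x_i$ and $x_{i+1}$.

\begin{lemma}\label{rows}
\textup{(i)} If $c\ne\infty$, then
\[
(x+y)B_c(x)D(y)=(1+h(x+y))D(y)B_c(x)+\sum_{b\ne\infty}D_b(y)T_{b,c}(x).
\]
\textup{(ii)} $D(y)|g\rangle=\prod_j(1+h(y-\alpha_j))\,|g\rangle$.

\noindent\textup{(iii)} If $h=0$ and $a<c$, then
$B_c(x_1)B_a(x_2)=\partial_1\bigl(B_a(x_1)B_c(x_2)\bigr)$.
\end{lemma}

\begin{proof}
For (i), use (\ref{rll2}) with $\infty$ at both ends of the leftward line, and
with $\infty$ and $c$ at the left and right ends of the rightward line. On the
left side of (\ref{rll2}) the factor $R$ must be a cross, of weight $x+y$. On
the right side it is a bump, or else a cross of two colors $\infty$.

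For (ii), suppose the leftward line carries a color other than $\infty$. It
keeps that color at the next downward line, because the color leaving at the
bottom is $\infty$. At an upward line it keeps it or exchanges it for
$g_j\neq\infty$. So it could never leave with color $\infty$. Thus it carries
$\infty$ throughout, and column $j$ contributes
$h^{-2}(1+h(y-\alpha_j))\chi(\infty,g_j)$.

For (iii), use (\ref{rll1}) with $\infty$ at both left ends. The two ways of
placing $a$ and $c$ at the right ends give
\begin{align*}
B_a(s)B_c(t)&=B_a(t)B_c(s)+(s-t)B_c(t)B_a(s),\\
B_c(s)B_a(t)&=B_c(t)B_a(s).\qedhere
\end{align*}
\end{proof}

\section{Root ice}\label{icesec}

For colors $a\leqslant b$ let $[a,b]=e_a-e_b\in\mathbb Z^C$. This is a positive
root if $a<b$. If $a=b$ it is the zero vector, which we write as $\circ$. These
vectors are our \emph{labels}. In root ice every edge carries a label. At a
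vertex with row parameters $x,y$ and column parameters $\alpha,\beta$, put
\[
p=\beta-x,\qquad u=x+\alpha,\qquad v=y-\alpha .
\]
The Boltzmann weight of the vertex is the sum of the weights of those lines of
the following table that it fits, each line being counted once.
\begin{equation}\label{ice}
\begin{array}{|c|c|c|c|c|l|c|}\hline
&\text{top}&\text{right}&\text{left}&\text{bottom}&\text{conditions}&\text{weight}\\\hline
1&[g,c]&[c,d]&\circ&[g,d]&g\leqslant c\leqslant d&p\\
2&[a,c]&[g,d]&[a,c]&[g,d]&a\leqslant c,\ g\leqslant d&u\\
3&[a,c]&[c,b]&[a,b]&\circ&a\leqslant c\leqslant b&v\\
4&[g,c]&[a,d]&[a,c]&[g,d]&g<a<c,\ a\leqslant d&pu\\
5&[g,c]&[c,b]&[a,b]&[g,a]&g<a<b,\ g\leqslant c\leqslant b&pv\\
6&[a,c]&[g,b]&[a,b]&[g,c]&g<c<b,\ a\leqslant c&uv\\
7&[g,c]&[a,b]&[a,b]&[g,c]&g<a<c<b&puv\\\hline
\end{array}
\end{equation}
Each line satisfies the conservation law
$\text{top}+\text{right}=\text{left}+\text{bottom}$. So the horizontal labels of
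a state are determined by its boundary and its vertical labels.

Lines overlap only when the top or right label is $\circ$. If both are, lines
1, 2, 3 add up to $\beta+y$. If only the top label is, lines 1, 2 overlap with
sum $\alpha+\beta$, and lines 5, 6 with sum $(\alpha+\beta)v$. If only the right
label is, lines 2, 3 overlap with sum $x+y$, and lines 4, 5 with sum $(x+y)p$.
Thus every nonzero Boltzmann weight is a product of linear forms.

We also need a simpler model, not involving $y$, which we call the \emph{pipe
model}. Its vertical edges carry labels and its horizontal edges carry single
colors. Its weights are given, with the same convention, by this table.
\begin{equation}\label{pipe}
\begin{array}{|c|c|c|c|c|l|c|}\hline
&\text{left}&\text{top}&\text{right}&\text{bottom}&\text{conditions}&\text{weight}\\\hline
1&a&[a,c]&c&\circ&a\leqslant c&1\\
2&a&[a,c]&g&[g,c]&a\leqslant c,\ g<c&u\\
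3&a&[g,c]&c&[g,a]&g<a,\ g\leqslant c&p\\
4&a&[g,c]&a&[g,c]&g<a<c&pu\\\hline
\end{array}
\end{equation}
The conservation law holds here too, if a horizontal color $a$ is read as $e_a$.

We now obtain both tables from Section~\ref{ybesec}. Placing $L(x)$ above $M(y)$
gives a \emph{fused vertex}:
\[
\begin{array}{ccccc}
&f&&c&\\
&\uparrow&&\downarrow&\\
a\;\to&\mathrm{NW}&\to&\mathrm{NE}&\to\;a'\\
&\uparrow&&\downarrow&\\
b\;\leftarrow&\mathrm{SW}&\leftarrow&\mathrm{SE}&\leftarrow\;b'\\
&\uparrow&&\downarrow&\\
&g&&d&
\end{array}
\]
We regard it as an operator from the top and right pairs $(f,c)$, $(a',b')$ to
the left and bottom pairs $(a,b)$, $(g,d)$. Let $W\subset V\otimes V$ be spanned
by the $(a,b)$ with $a<b$ and by $\omega=\sum_a(a,a)$. We identify this basis
with the set of labels, $\omega$ corresponding to $\circ$.

\begin{proposition}\label{fusion}
\textup{(i)} The fused vertex is regular at $h=0$. Its value there maps
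$W\otimes W$ into $W\otimes W$, with matrix \textup{(\ref{ice})}.

\noindent\textup{(ii)} At $h=0$ the operator $L(x)$ maps $V\otimes W$ into
$W\otimes V$, with matrix \textup{(\ref{pipe})}.
\end{proposition}

\begin{proof}
The four inner edges form a clockwise ring. At each corner one color arrives
along the ring, on the first line, and one enters from outside, on the second.
Let $I$ be the set of corners at which the colors cross. At a corner not in $I$
the entering color leaves at once. A color entering at a corner in $I$ follows
the ring and leaves at the next corner in $I$. If $o_1,\dots,o_l$ are the colors
entering at the corners in $I$, in clockwise order, then the weight of the
configuration is
\[
h^{-2}\,\chi(o_1,o_2)\chi(o_2,o_3)\cdots\chi(o_l,o_1)
\]
times the following factors: $p$, $u$, $v$ for NW, NE, SE respectively, if that
corner is in $I$, and $-h/(m+qh)$ if $\mathrm{SW}\notin I$.

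The terms with $l\leqslant1$ all have the same outer colors, since every color
leaves at the corner where it entered. If $l=0$, the ring has any one of $m$
colors. Because $p+u+v=q$, these terms add up to
\[
h^{-2}\Bigl(h-\frac{h}{m+qh}\bigl(m+h(p+u+v)\bigr)\Bigr)=0 .
\]
If $l=2$, the product of the $\chi$'s is $h^2$. If $l\geqslant3$, it is $h^2$
when $(o_1,\dots,o_l)$ is \emph{cyclically increasing}, meaning that some
rotation of it is strictly increasing, and otherwise it is divisible by $h^3$.
So the fused vertex is regular at $h=0$. The terms that survive there have
$\mathrm{SW}\in I$ and $l\geqslant2$, which leaves seven sets $I$.

These seven terms are the lines of (\ref{ice}), read as statements about
arbitrary ordered pairs of colors, with $\omega$ in place of $\circ$ and with
different conditions. Lines 1--3 have no conditions. Lines 4--7 require,
respectively, that
\[
(g,a,c),\qquad(g,a,b),\qquad(g,c,b),\qquad(g,a,c,b)
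\]
be cyclically increasing.

Now let the top and right vectors be basis vectors of $W$, so that only weakly
increasing pairs occur in them. Line 1 sends $(g,c)\otimes(c,d)$ to
$\omega\otimes(g,d)$. Here $g<d$ unless both inputs are $\omega$, in which case
the total output is $\omega\otimes\omega$. Line 3 is similar, and line 2 is $u$
times the identity. In the other lines the cyclic condition becomes a linear
one:
\begin{itemize}
\item in line 4, $g\leqslant c$ forces $g<a<c$;
\item in line 5, $g\leqslant c\leqslant b$ forces $g<a<b$;
\item in line 6, $g\leqslant b$ forces $g<c<b$;
\item in line 7, $g\leqslant c$ and $a\leqslant b$ force $g<a<c<b$.
\end{itemize}
In each of these four cases both output pairs are strictly increasing, and they
arise from at most one term of the input. This proves (i).

For (ii), the four lines of (\ref{pipe}) correspond to crossing at neither of NW
and NE, at NE only, at NW only, and at both. In the first case the bottom pair
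is $(e,e)$ for any color $e$, which gives $\omega$. In the others it is strictly
increasing, because a cross has nonzero weight at $h=0$ only when the color on
the first line is the smaller.
\end{proof}

\section{A Tokuyama-like formula for root ice}

Consider a lattice with $N$ columns as above and $n$ rows, numbered from the
top, row $i$ having parameters $x_i,y_i$. Choose arbitrary labels
$\tau_1,\dots,\tau_N$, and arbitrary colors $g_1,\dots,g_N$ and $r_1,\dots,r_n$
other than $\infty$. Column $j$ has $\tau_j$ at the top and $[g_j,\infty]$ at
the bottom.

Let $Z_r$ be the partition function of root ice in which row $i$ has $\circ$ at
its left end and $[r_i,\infty]$ at its right end. That is, $Z_r$ is the sum over
all labelings of the interior edges of the product of the vertex weights. Let
$S_r$ be the partition function of the pipe model in which row $i$ has $\infty$
at its left end and $r_i$ at its right end.

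\begin{theorem}\label{main}
For all such boundary conditions,
\[
Z_r=\Bigl[\prod_{1\leqslant i<j\leqslant n}(x_j+y_i)\Bigr]\,S_r .
\]
The polynomial $S_r$ does not involve the $y_i$. If $r_i<r_{i+1}$, and $rs_i$
denotes $r$ with these two entries exchanged, then $S_{rs_i}=\partial_iS_r$.
\end{theorem}

\begin{proof}
For $a\ne\infty$, the product $B_a(x)D_b(y)$ is a row of fused vertices with the
pair $(\infty,b)$ at its left end and $(a,\infty)$ at its right end. By
Proposition~\ref{fusion} it is regular at $h=0$. Set $h=0$ and let the top vector
lie in $W^{\otimes N}$. Since $(a,\infty)\in W$, we may apply
Proposition~\ref{fusion}(i) to the vertices in turn, from right to left, and the
output lies in $W\otimes W^{\otimes N}$. In a vector of $W$ the coefficient of
$(\infty,b)$ is zero if $b\ne\infty$, and that of $(\infty,\infty)$ is the
coefficient of $\circ$. Therefore, at $h=0$ and on $W^{\otimes N}$,
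\begin{equation}\label{limit}
B_a(x)D_b(y)=\begin{cases}\Phi_a(x,y)&b=\infty,\\0&b\ne\infty,\end{cases}
\end{equation}
where $\Phi_a(x,y)$ is the transfer matrix of a row of root ice with ends $\circ$
and $[a,\infty]$. Also $B_a(x)$ preserves $W^{\otimes N}$ at $h=0$, and acts
there as a row of the pipe model.

Multiply Lemma~\ref{rows}(i) on the left by $B_a(x')$. Each $D$ or $D_b$ is now
immediately preceded by a $B$, so we may set $h=0$. By (\ref{limit}),
\begin{equation}\label{move}
\Phi_a(x',y)B_c(x)=(x+y)\,B_a(x')\Phi_c(x,y)\qquad\text{on }W^{\otimes N}.
\end{equation}
In the same way Lemma~\ref{rows}(ii) gives
$\Phi_c(x,y)|g\rangle=B_c(x)|g\rangle$. Using (\ref{move}) to move $y_i$ down to
the last row, we obtain
\begin{multline*}
\Phi_{r_i}(x_i,y_i)B_{r_{i+1}}(x_{i+1})\cdots B_{r_n}(x_n)|g\rangle\\
=\Bigl[\prod_{j>i}(x_j+y_i)\Bigr]B_{r_i}(x_i)\cdots B_{r_n}(x_n)|g\rangle .
\end{multline*}
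Apply this for $i=n,n-1,\dots,1$ to
$Z_r=\langle\tau|\Phi_{r_1}(x_1,y_1)\cdots\Phi_{r_n}(x_n,y_n)|g\rangle$, where
$\langle\tau|\in W^{\otimes N}$ is the top boundary. Since
$S_r=\langle\tau|B_{r_1}(x_1)\cdots B_{r_n}(x_n)|g\rangle$, the factorization
follows. The last assertion is Lemma~\ref{rows}(iii).
\end{proof}

We next evaluate $S_r$ for a family of boundaries. Fix
$N\geqslant\mu_1>\dots>\mu_n\geqslant1$ and $0\leqslant k\leqslant n$, and take
\[
C=\{0<k+1<\dots<n<\infty\}.
\]
The top label of column $\mu_i$ is $\circ$ for $i\leqslant k$ and $[0,i]$ for
$i>k$. All other top labels, and all bottom labels, are $[0,\infty]$. The
sequence $r$ is any rearrangement of
\[
r^0=(\underbrace{0,\dots,0}_{k},k+1,\dots,n).
\]
Write
\[
(x|\alpha)^l=(x+\alpha_1)\cdots(x+\alpha_l),\qquad
F_l(x)=(\alpha_l+\beta_l)\,(x|\alpha)^{l-1}\prod_{j=l+1}^N(\beta_j-x).
\]

\begin{theorem}\label{eval}
Let $r$ be obtained from $r^0$ by applying $s_{i_1},\dots,s_{i_l}$ in turn, each
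exchanging two entries that are in strictly increasing order. Then
\[
Z_r=\Bigl[\prod_{i<j}(x_j+y_i)\Bigr]\,
\partial_{i_l}\cdots\partial_{i_1}S_{r^0},
\]
where
\[
S_{r^0}=\frac{\det\bigl(F_{\mu_j}(x_i)\bigr)_{1\leqslant i,j\leqslant k}}
{\prod_{1\leqslant i<j\leqslant k}(x_i-x_j)}\;
\prod_{i=k+1}^n\Bigl[(x_i|\alpha)^{\mu_i-1}\prod_{j=1}^N(\beta_j-x_i)\Bigr].
\]
\end{theorem}

Every rearrangement $r$ of $r^0$ arises in this way.

\begin{proof}
By Theorem~\ref{main} we need only compute $S_{r^0}$.

Suppose first that $k=n$. The only labels are $\circ$ and $[0,\infty]$. Write
$-$ for $[0,\infty]$ on a horizontal edge and for $\circ$ on a vertical edge, and
$+$ otherwise. Then (\ref{ice}) becomes a six-vertex model. In the notation of
\cite{BMN} its weights are as follows.
\begin{equation}\label{six}
\begin{array}{|c|c|c|c|c|c|c|}\hline
&a_1&a_2&b_1&b_2&c_1&c_2\\\hline
\text{edges with }-&\text{none}&\text{all}&\begin{array}{c}\text{top,}\\\text{bottom}\end{array}&
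\begin{array}{c}\text{left,}\\\text{right}\end{array}&
\begin{array}{c}\text{left,}\\\text{bottom}\end{array}&
\begin{array}{c}\text{top,}\\\text{right}\end{array}\\\hline
\text{weight}&\beta-x&y-\alpha&\beta+y&x+\alpha&x+y&\alpha+\beta\\\hline
\end{array}
\end{equation}
Following \cite{BMN}, we specialize so that $c_1=0$, taking $y_i=-x_i$. Row $i$
then has exactly one vertex $c_2$, in a column $\mu_{\sigma(i)}$, and the states
correspond to the permutations $\sigma\in S_n$. The vertices to the left of it
have weight $\beta_j-x_i$. Those to the right have weight $\pm(x_i+\alpha_j)$,
with one minus sign for each $i'>i$ such that $\sigma(i')>\sigma(i)$. Hence
$Z_{r^0}=(-1)^{\binom n2}\det(F_{\mu_j}(x_i))$. Dividing by
$\prod_{i<j}(x_j-x_i)$ gives the formula.

For general $k$ we use the pipe model. We claim that colour $0$ is on no
horizontal edge of rows $k+1,\dots,n$, and that all vertical edges of these rows
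have labels $[0,c]$ with $c>0$. Let $i>k$, and assume that the edges below row
$i$ have such labels. A vertex of row $i$ with $0$ on its left must fit line 2
of (\ref{pipe}), so it has $0$ on its right. Since $r^0_i\ne0$, there is no
horizontal $0$ in row $i$. By conservation the edges above row $i$ also have
labels $[0,c]$. The claim follows by descending induction.

Suppose that $k\geqslant1$, and sum the conservation law down each column. In a
column $j<\mu_k$ there are exactly $k$ zeros among the left edges and $k$ among
the right edges. By the claim they occupy rows $1,\dots,k$. In these rows the
top label of the column therefore descends unchanged, with weight
$x_i+\alpha_j$ in row $i$. In the columns $j\geqslant\mu_k$, conservation
starting from the left boundary shows that only the colors $0$ and $\infty$
occur. So the first $k$ rows contribute the partition function of the two-color
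model with top boundary $\mu_1,\dots,\mu_k$, which we have just computed.

For any $k$, the remaining rows have $[0,i]$ at the top of column $\mu_i$ for
$i>k$, and $[0,\infty]$ elsewhere. Only lines 3 and 4 of (\ref{pipe}), with
$g=0$, occur in them. Color $k+1$ enters in column $\mu_{k+1}$ and must leave at
the end of row $k+1$, so it crosses all the columns to its right and leaves
their labels unchanged. To its left there is only the color $\infty$. The same
argument applies to the next row, and so on. There is thus one configuration,
and row $i$ has weight $(x_i|\alpha)^{\mu_i-1}\prod_j(\beta_j-x_i)$.
\end{proof}

For example, let $n=N=2$, $k=1$, $\mu=(2,1)$ and $r=(2,0)$. There are three
states. Their labels between the two rows, from left to right, and their weights
divided by $\alpha_2+\beta_2$, are
\[
\begin{array}{ccl}
{[0,2]}&[2,\infty]&\quad(x_1+\alpha_1)(x_2+\alpha_1)(\beta_2-x_2),\\
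\circ&[0,\infty]&\quad(\beta_1-x_1)(\beta_2+y_1)(x_2+\alpha_1),\\
{[0,\infty]}&\circ&\quad(y_1-\alpha_1)(\alpha_1+\beta_1)(\beta_2-x_2).
\end{array}
\]
The sum is
$(x_2+y_1)\bigl[(\alpha_1+\beta_1)(\alpha_1+\beta_2)-(x_1+\alpha_1)(x_2+\alpha_1)\bigr]$.
The bracket equals
$\partial_1\bigl[(x_1+\alpha_1)(\beta_1-x_2)(\beta_2-x_2)\bigr]$, in agreement
with Theorem~\ref{eval}.

The case $k=n$ of Theorem~\ref{eval} is, up to reparametrization, the
determinant formula of \cite{Mot,ABPW,Nap}. To compare, put $\beta_j=1/\kappa_j$
and multiply the weights $a_1,b_1,c_2$ in column $j$ by $\kappa_j$. Every state
has $\#\{i:\mu_i\leqslant j\}$ such vertices in column $j$. The weights
(\ref{six}) become
\[
1-\kappa x,\quad y-\alpha,\quad 1+\kappa y,\quad x+\alpha,\quad x+y,\quad
1+\alpha\kappa ,
\]
which are those of \cite{Nap}, and $F_l(x)$ becomes
$(1+\alpha_l\kappa_l)(x|\alpha)^{l-1}\prod_{j>l}(1-\kappa_jx)$. At $\kappa=0$ the
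partition function is $\prod_{i<j}(x_j+y_i)\,s_\lambda(x|\alpha)$, where
$\lambda_i=\mu_i-(n+1-i)$. This is the factorization of \cite{HK}. Finally put
$x_i=z_i$ and $y_i=z_i/t$, and multiply by $t$ the weights of the $\binom n2$
vertices that have $-$ below them. The weights become
$1,\ z-t\alpha,\ t,\ z+\alpha,\ z(t+1),\ 1$, and we recover (\ref{bmn}).

\section{Double Schubert polynomials}\label{schubsec}

Let $w$ be a permutation, and choose $n$ so that $w(n+1)<w(n+2)<\cdots$. We
write $\mathfrak S_w(x|\alpha)$ for the double Schubert polynomial
$\mathfrak S_w(x,-\alpha)$. It is determined by two standard facts \cite{LS,Mac}.
If $w(1)>\dots>w(n)$, then $w$ is dominant and
\begin{equation}\label{dom}
\mathfrak S_w(x|\alpha)=\prod_{i=1}^n\prod_{j<w(i)}(x_i+\alpha_j).
\end{equation}
If $w(i)>w(i+1)$, then $\mathfrak S_{ws_i}=\partial_i\mathfrak S_w$.

Let $\mu_1>\dots>\mu_n$ be the numbers $w(1),\dots,w(n)$ in decreasing order,
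and define $r$ by $w(i)=\mu_{r_i}$. Consider the following model with colors
$1<\dots<n<\infty$ and $N\geqslant\mu_1$ columns. Vertical edges carry colors and
horizontal edges carry labels. The top of column $\mu_i$ has color $i$, and all
other top and bottom edges have color $\infty$. Row $i$ has $\circ$ at its left
end and $[r_i,\infty]$ at its right end. The nonzero weights in row $i$ and
column $j$ are these.
\begin{equation}\label{five}
\begin{array}{|c|c|c|c|c|l|c|}\hline
&\text{left}&\text{top}&\text{right}&\text{bottom}&\text{conditions}&\text{weight}\\\hline
1&\circ&c&[c,d]&d&c\leqslant d&1\\
2&[a,b]&b&\circ&a&a<b&x_i+y_i\\
3&[a,b]&b&[a,d]&d&a<b,\ a<d&x_i+\alpha_j\\
4&[a,b]&c&[c,b]&a&a<b,\ c<b&y_i-\alpha_j\\
5&[a,b]&c&[a,b]&c&a<c<b&(x_i+\alpha_j)(y_i-\alpha_j)\\\hline
\end{array}
\end{equation}

\begin{theorem}\label{schub}
For every permutation $w$, the partition function of this model is
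\[
\Bigl[\prod_{1\leqslant i<j\leqslant n}(x_j+y_i)\Bigr]\,\mathfrak S_w(x|\alpha).
\]
\end{theorem}

\begin{proof}
Take $k=0$ in Theorem~\ref{eval}. The coefficient of $e_0$ in any label is $0$
or $1$. It is $0$ on the right boundary and $1$ on the top and bottom
boundaries. Summing the conservation law down each column shows that it is $0$
on all horizontal edges, and hence $1$ on all vertical edges. So only lines 1,
4, 5 and 7 of (\ref{ice}) occur, with $g=0$, and each of them has the factor $p$.
Removing this factor and writing $c$ for $[0,c]$ gives (\ref{five}). The
symmetric factor $\prod_{i,j}(\beta_j-x_i)$ commutes with the $\partial_i$ and
cancels from both sides of Theorem~\ref{eval}. What remains of $S_{r^0}$ is
(\ref{dom}). Since $r_i<r_{i+1}$ is equivalent to $w(i)>w(i+1)$, the two
recursions agree.
\end{proof}

For example, let $w=312$ and $n=2$. There are two states, in which color $2$
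passes between the rows in column $1$ or column $2$. Their weights are
$(x_1|\alpha)^2(y_1-\alpha_1)$ and $(x_1|\alpha)^2(x_2+\alpha_1)$, with sum
$(x_2+y_1)\mathfrak S_{312}$. In the second state color $2$ moves left while
color $1$ moves right, along an edge labeled $[1,2]$. A label of this kind has
no counterpart in the six-vertex model.

\section{Specializations}

\emph{Grassmannian permutations.} If $w(1)<\dots<w(n)$, then
$r=(n,\dots,1)$ and $\mathfrak S_w=s_\lambda(x|\alpha)$. In a state of the
six-vertex model, view the edges with spin $-$ as paths that may touch but do
not cross, and give each path the color of its top end. This produces a state
of (\ref{five}) whose weight is the six-vertex weight at $\kappa=0$. The two
partition functions are equal, and all the weights in (\ref{five}) are positive
when $x_i=y_i=1$ and $\alpha_j=0$. So there are no other states. Thus for
Grassmannian $w$, Theorem~\ref{schub} reduces term by term to the six-vertex
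formula.

\medskip\noindent
\emph{The limit $y_i\to\infty$.} This corresponds to $t=0$ in (\ref{bmn}). In row
$i$ exactly $n-i$ vertices have a bottom color other than $\infty$, and only
these can involve $y_i$. The coefficient of $\prod_iy_i^{n-i}$ therefore comes
from the states with $d=\infty$ in every use of lines 1 and 3 of (\ref{five}).
In these states each horizontal label has the form $[a,\infty]$, and may be
read as a color $a\leqslant\infty$. Two colors either bump, with weight $1$, or
cross, with weight $x_i+\alpha_j$, the latter only when the horizontal one is
smaller. This is the pipe dream formula \cite{FK}.

\medskip\noindent
\emph{The case $y_i=-x_i$.} This corresponds to $t=-1$. Line 2 of (\ref{five})
disappears, so each row has a single vertex at which the horizontal label
changes from $\circ$ to a root. We obtain
$\prod_{i<j}(x_j-x_i)\,\mathfrak S_w(x|\alpha)$ as a signed sum of products
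$\prod_{i,j}(x_i+\alpha_j)^{\varepsilon_{ij}}$ with
$\varepsilon_{ij}\in\{0,1,2\}$. For Grassmannian $w$ this is the expansion of
the alternant that defines $s_\lambda(x|\alpha)$.

\medskip\noindent
\emph{The case $x_i=y_i=1$, $\alpha_j=0$.} If $\nu(\mathfrak s)$ is the number of
vertices of a state $\mathfrak s$ that fit line 2 of (\ref{five}), then
\[
\sum_{\mathfrak s}2^{\nu(\mathfrak s)}=2^{\binom n2}\,\mathfrak S_w(1,\dots,1|0).
\]
When $w$ is the identity the states are the $n\times n$ alternating sign
matrices, and this is the $2$-enumeration of Mills, Robbins and
Rumsey~\cite{MRR}.

\section{Double Grothendieck polynomials}\label{ksec}

Let $\gamma$ be a further parameter, and put
\[
\xi\oplus\eta=\xi+\eta+\gamma\xi\eta,\qquad
\xi\ominus\eta=\frac{\xi-\eta}{1+\gamma\eta}.
\]
The double Grothendieck polynomial $\mathfrak G_w(x|\alpha)$, normalized as in
\cite{FK2}, is determined by (\ref{dom}) with $x_i\oplus\alpha_j$ in place of
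$x_i+\alpha_j$, and by
$\mathfrak G_{ws_i}=\partial_i\bigl((1+\gamma x_{i+1})\mathfrak G_w\bigr)$ when
$w(i)>w(i+1)$.

We keep the lattice of Section~\ref{schubsec}, with its colors and its top and
bottom boundaries. Horizontal edges now carry pairs $(a,b)$ with $a\leqslant b$,
and the pairs $(a,a)$ are kept distinct. Row $i$ has $(\infty,\infty)$ at its
left end and $(r_i,\infty)$ at its right end. Put $u=x_i\oplus\alpha_j$ and
$v=y_i\ominus\alpha_j$, and let $\epsilon_{ac}$ be $1$ if $a>c$ and $0$
otherwise. The nonzero weights are as follows.
\begin{equation}\label{ktab}
\begin{array}{|c|c|c|c|l|c|}\hline
\text{left}&\text{top}&\text{right}&\text{bottom}&\text{conditions}&\text{weight}\\\hline
(a,a)&c&(c,d)&d&&(1+\gamma u)^{\epsilon_{ac}}(1+\gamma v)^{\epsilon_{ad}}\\
(a,b)&b&(a,d)&d&a<b&u\,(1+\gamma v)^{\epsilon_{bd}}\\
(a,b)&c&(c,b)&a&a<b&(1+\gamma u)^{\epsilon_{ac}}\,v\\
(a,b)&c&(a,b)&c&a<c<b&uv\\\hline
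\end{array}
\end{equation}

\begin{theorem}\label{groth}
For every permutation $w$, the partition function of this model is
\[
\Bigl[\prod_{i=1}^n(1+\gamma x_i)(1+\gamma\alpha_{\mu_i})\Bigr]
\Bigl[\prod_{i<j}(x_j\oplus y_i)\Bigr]\,\mathfrak G_w(x|\alpha).
\]
\end{theorem}

\begin{proof}
Redefine $X$ to send $(a,c)$ to $(c,a)$ if $a<c$, to $\gamma\,(a,c)$ if $a>c$,
and to $0$ if $a=c$. Then $X^2=\gamma X$. Both $X_1X_2X_1$ and $X_2X_1X_2$ kill a
triple with a repeated color, and send any other triple with $l$ inversions to
$\gamma^l$ times its decreasing rearrangement. So $R(\xi)=1+\xi X$ satisfies
(\ref{ybe}) with $\xi\oplus\eta$ in place of $\xi+\eta$, as in \cite{FK2}.

Let a column be a single downward line, and put $L(x)=R(x\oplus\alpha)$ and
$M(y)=R(y\ominus\alpha)$. Equations (\ref{rll1}) and (\ref{rll2}), with
$s\ominus t$ and $x\oplus y$ in place of $s-t$ and $x+y$, are instances of the
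Yang-Baxter equation. The lines of (\ref{ktab}) are the four choices of bump or
cross for $L(x)$ placed above $M(y)$. In each of them the left pair is weakly
increasing. So row $i$ of the model is $B_{r_i}(x_i)D(y_i)$, with the row
operators defined as before.

For $c\ne\infty$, the proof of Lemma~\ref{rows}(i) now gives
\[
(x\oplus y)B_c(x)D(y)=D(y)B_c(x)
+(1+\gamma(x\oplus y))\sum_{b\ne\infty}D_b(y)T_{b,c}(x).
\]
A color $\infty$ arriving on the first line of an intersection must bump. Hence
the leftmost edge below a row $B_a$ has color $\infty$, and a leftward line
immediately below that row must leave with color $\infty$. Thus $B_aD_b=0$ for
$b\neq\infty$, and
\[
B_a(x')D(y)B_c(x)=(x\oplus y)B_a(x')B_c(x)D(y).
\]
By conservation of colors, a row $D(y)$ with only $\infty$ below it has only
$\infty$ above it, and has weight $1$. As in Theorem~\ref{main}, the partition
function is therefore $\prod_{i<j}(x_j\oplus y_i)$ times the partition function
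$S_r$ of the rows $B_{r_1}(x_1),\dots,B_{r_n}(x_n)$.

For $a<c$, equation (\ref{rll1}) gives $B_c(s)B_a(t)=B_c(t)B_a(s)$ and
\[
(1+\gamma t)B_a(s)B_c(t)=(1+\gamma s)B_a(t)B_c(s)+(s-t)B_c(t)B_a(s).
\]
So $S_{rs_i}=\partial_i\bigl((1+\gamma x_{i+1})S_r\bigr)$ when $r_i<r_{i+1}$. For
$r=(1,\dots,n)$ there is one state, as in the proof of Theorem~\ref{eval}. Its
row $i$ has weight
$(1+\gamma x_i)(1+\gamma\alpha_{\mu_i})\prod_{j<\mu_i}(x_i\oplus\alpha_j)$. The
product of the first two factors over all $i$ is symmetric in $x$, so it
commutes with the divided differences, and the theorem follows.
\end{proof}

\end{document}
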